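\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\true}{\texttt{true}}
\newcommand{\false}{\texttt{false}}
\newcommand{\fail}{\texttt{fail}}
\newcommand{\trace}{\textsc{TraceCycle}}
\newcommand{\find}{\textsc{FindMCycle}}

\begin{document}

\title{Identifying long cycles in finite alternating and symmetric
groups by tracing a single subset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linton, Niemeyer and Praeger proved that, when $A_n$ or $S_n$ acts on
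$k$-element subsets, elements containing a cycle of length close to $n$
can be recognised from the orbit lengths of four random subsets, with
error probability $O(n^{-1/6})$. We give a short elementary proof of their
theorem, including its explicit algorithmic part. The proof shows in
addition that one subset is enough, and that the error probability is at
most $n^{-1+o(1)}$, uniformly in $k$.
\end{abstract}

\noindent
{\bf AMS Classification:} Primary 20B30; Secondary 60C05, 20P05, 05A05

\section{Introduction}

Confirming a prediction of Niemeyer and Praeger \cite{NPmultiple}, Linton,
Niemeyer and Praeger \cite{LNP} showed that a random element of $S_n$ which
moves four random $k$-subsets in orbits of length $n$ is an $n$-cycle with
probability $1-O(n^{-1/6})$. Our aim is to give a short proof of this
result and of the more general theorem from which they derive it. The
argument also yields a better bound from fewer subsets. We write $d(x)$ for
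the number of positive divisors of $x$, and recall that $d(x)=x^{o(1)}$.

\begin{theorem}\label{the:short}
Let $n\ge70$, $1\le k\le n-1$ and $1\le M\le4$. Suppose that a permutation
group $H$ on a set $\Lambda$ is permutationally isomorphic to $S_n$ acting
on $k$-subsets, through an isomorphism $\varphi:H\to S_n$. Choose $h\in H$
and $\lambda_1,\dots,\lambda_M\in\Lambda$ independently and uniformly at
random. Then
\[
\Prob\left(\varphi(h)\text{ is an $n$-cycle}\ \middle|\
|\lambda_i^{\langle h\rangle}|=n\text{ for }i=1,\dots,M\right)
\ \ge\ 1-\frac{240\,d(n)^2}{n}.
\]
\end{theorem}

The question comes from the constructive recognition of $A_n$ and $S_n$.
Recognition algorithms such as that of \cite{Beals} begin by searching for
elements with a long cycle. In the action on $k$-subsets the degree
$\binom nk$ may be so large that even one multiplication is too costly,
whereas following a single point for $O(n)$ steps is cheap. The algorithms
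need elements containing an $m$-cycle for the values of $m$ in
Table~\ref{tbl:cases}. Our main result, Theorem~\ref{the:main}, covers all
of these cases. It implies Theorem~\ref{the:short}, and also the whole of
\cite[Theorem~3.1]{LNP}, which we restate as Corollary~\ref{cor:LNP}.

\subsection{Context of our results}

Warlimont \cite{War} proved that all but a proportion $O(1/n)$ of the
solutions of $g^n=1$ in $S_n$ are $n$-cycles. Bounds of this kind that are
valid for all $n$ were given in \cite{Beals} and improved by Niemeyer and
Praeger \cite{NPlong}. The orbit length of a subset carries less
information than the equation $g^n=1$, since the subset may miss some cycles
of $g$ and meet others in a periodic pattern.

The only earlier proof of the theorem known to us is that of \cite{LNP}. It
first fixes $g$ and estimates the proportion of $k$-subsets with a given
orbit length. This proportion depends delicately on the cycle type, so the
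unwanted elements are divided into five families, which are treated
separately. We average in the opposite order: we fix the subset and reveal
the random permutation one cycle at a time. For an element with no
$m$-cycle to pass the test, two different cycles must each have a period
dividing $rm$, and each of these requirements costs a factor of about
$d(rm)/n$. No division into families is needed.

Conditioning on the cycle through a point, and applying a uniform bound to
the rest of the permutation, is a known way to estimate the proportion of
elements of order dividing a given integer. See Niemeyer and Praeger
\cite[Lemma~3.2(d) and Theorem~4.1]{NPlong}, and Beker
\cite[Corollary~2.2 and Section~3]{Beker}, whose argument is the closest in
form to ours. What we add is that the method works for orbit lengths of
subsets, uniformly in $k$, once cycle lengths are replaced by periods
(Lemma~\ref{lem:period} and Proposition~\ref{prop:q}). The algorithms, the
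nine cases, and the reduction to two estimates for a single trial are due to
\cite{LNP}. So is the bound $2/n$ in \eqref{eq:miss} below
\cite[Proposition~7.5]{LNP}, which we prove differently, by a standard kind
of double count applied to sums of roots of unity. The only result we use
without proof is the divisor bound \eqref{eq:divisor}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cclcccc}
\toprule
Line & $G$ & $n$ & $m$ & $r$ & $w$ & $\rho$\\
\midrule
1 & $S_n$ & any & $n$ & 1 & 1 & $1$\\
2 & $S_n$ & odd & $n-2$ & 2 & 2 & $1$\\
3 & $S_n$ & even & $n-3$ & 2 & 4 & $2/3$\\
\midrule
4 & $A_n$ & odd & $n$ & 1 & 1 & $2$\\
5 & $A_n$ & even & $n-1$ & 1 & 1 & $2$\\
6 & $A_n$ & $2$ or $4\pmod 6$ & $n-3$ & 3 & 3 & $1$\\
7 & $A_n$ & $3$ or $5\pmod 6$ & $n-4$ & 3 & 9 & $3/4$\\
8 & $A_n$ & $0\pmod 6$ & $n-5$ & 3 & 21 & $7/20$\\
9 & $A_n$ & $1\pmod 6$ & $n-6$ & 3 & 81 & $9/40$\\
\bottomrule
\end{tabular}
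\caption{The nine cases of \cite{LNP}. Here $w$ is the number of solutions
of $y^r=1$ in $S_{n-m}$, and $\rho=|S_n:G|\,w/(n-m)!$.}
\label{tbl:cases}
\end{center}
\end{table}

Section~\ref{sec:algo} recalls the algorithms, and
Section~\ref{sec:statement} states the main theorem. In
Section~\ref{sec:proof} we deduce it from two estimates. These are proved in
Sections~\ref{sec:tracing} and~\ref{sec:q}, each from one of the two lemmas
of Section~\ref{sec:prelim}.

\section{Algorithmic application}\label{sec:algo}

Let $G,n,m,r$ be given by a line of Table~\ref{tbl:cases}, and put
$\Omega=\{1,\dots,n\}$. We are handed a permutation group $H$ on a set
$\Lambda$ which is permutationally isomorphic to $G$ acting on the
$k$-subsets of $\Omega$. The isomorphism $\varphi:H\to G$ is unknown, and we
want an element $h$ such that $\varphi(h)$ contains an $m$-cycle. The
following two procedures from \cite{LNP} depend on a positive integer $M$
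and an error probability $\varepsilon$ with $0<\varepsilon<1$. All random
choices are uniform and independent, and logarithms are natural.

\begin{description}
\item[Algorithm 1: \normalfont\find.]
Put $N=\lceil5n\log(2/\varepsilon)\rceil$. Draw up to $N$ random elements
$h\in H$, and return the first for which $\trace(h)$ is \true. If there is
none, return \fail.

\item[Algorithm 2: \normalfont$\trace(h)$.]
Draw $M$ random points of $\Lambda$. Return \true\ if each of them lies in
an $h$-cycle of length $r_0m$ for some divisor $r_0$ of $r$, which may
depend on the point. Otherwise return \false.
\end{description}

\section{Statement of the main theorem and notation}\label{sec:statement}

Throughout, $\tau=d(rm)$. For each $\delta>0$ there is a constant $c_\delta$
such that
\begin{equation}\label{eq:divisor}
d(x)\le c_\delta x^\delta\quad\text{for all positive integers }x;
\end{equation}
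see \cite[pp.~395--396]{NZM}. We assume that
\begin{equation}\label{eq:range}
n\ge70,\qquad 2\le k\le \frac n2,\qquad
1\le M\le\frac{n-2}{2}\log\frac98 .
\end{equation}
The condition $n\ge70$ says exactly that the value $M=4$ is allowed.

\begin{theorem}\label{the:main}
Let $G,n,m,r,H$ and $\varphi$ be as in Section~{\rm\ref{sec:algo}}, and
suppose that \eqref{eq:range} holds.
\begin{enumerate}
\item[\rm(a)] For a uniformly distributed random element $h\in H$,
\[
\Prob\bigl(\varphi(h)\text{ contains an $m$-cycle}\bigm|
\trace(h)=\true\bigr)\ \ge\ 1-\frac{240\,r\tau^2}{n}.
\]
\item[\rm(b)] If $0<\varepsilon<1$ and $n\ge480\,r\tau^2/\varepsilon$, then
\find\ returns
\begin{enumerate}
\item[\rm(i)] an element $h$ such that $\varphi(h)$ contains an $m$-cycle,
with probability at least $1-\varepsilon$;
\item[\rm(ii)] an element $h$ such that $\varphi(h)$ contains no $m$-cycle,
with probability at most $\varepsilon/2$;
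\item[\rm(iii)] \fail, with probability at most $\varepsilon/2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The theorem of \cite{LNP} is phrased in terms of further parameters, which
we need only in order to recover it. For $M\ge4$, take real numbers
$s,\delta$ with
\[
\tfrac12<s<\tfrac{M-1}{M},\qquad
0<\delta<\min\{1-s,\ \tfrac s3,\ s-\tfrac12\},
\]
and define
\begin{align*}
\ell&=\min\{M(1-s),\ 3-2s-2\delta,\ 1+s-3\delta,\ 2s-2\delta\},\\
a_\delta&=\frac54\left(1+\frac{3c_\delta}{150^{s-\delta}}
+\frac{c_\delta^2}{150^{2(s-\delta)}}\right),\\
b_M&=\left(\frac{33}{8}\right)^M+72a_\delta c_\delta^2r^{2s+2\delta}
+6.24\,a_\delta c_\delta^3r^{3\delta}+\frac{c_\delta^2}{r^{2s-2\delta}}
+\left(\frac{31}{r^{1-s}}\right)^M.
\end{align*}
The conditions on $s$ and $\delta$ ensure that $\ell>1$.

\begin{corollary}[{\cite[Theorem~3.1]{LNP}}]\label{cor:LNP}
Let $G,n,m,r,H$ and $\varphi$ be as in Section~{\rm\ref{sec:algo}}, with
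$2\le k\le n/2$.
\begin{enumerate}
\item[\rm(a)] There are absolute constants $N_0$ and $c$ such that, for
$M=4$ and $n\ge N_0$, the conditional probability in
Theorem~{\rm\ref{the:main}(a)} exceeds $1-c/n^{1/6}$.
\item[\rm(b)] If $4\le M\le\frac{n-2}{2}\log\frac98$, $0<\varepsilon<1$ and
$n\ge(10b_M/\varepsilon)^{1/(\ell-1)}$, then conclusions {\rm(i)--(iii)} of
Theorem~{\rm\ref{the:main}(b)} hold.
\end{enumerate}
\end{corollary}

Part (b) is stated in \cite{LNP} under the extra hypotheses
$n\ge12(rn)^s+6$ and $n\ge(rn)^s\log n$, which we do not need.

\begin{notation}\label{notation}
For a permutation $g$ of a finite set and a subset $\gamma$ of that set, let
$c(\gamma,g)$ be the length of the $\langle g\rangle$-orbit of $\gamma$.
Replacing $\gamma$ by its complement does not change $c(\gamma,g)$. If $C$
is a $g$-cycle, viewed also as a set of points, we call $c(\gamma\cap C,g)$
the \emph{period} of $C$ with respect to $\gamma$. The period divides $|C|$.
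A power of $g$ fixes $\gamma$ if and only if it fixes both $\gamma\cap C$
and $\gamma\setminus C$, so
\begin{equation}\label{eq:lcm}
c(\gamma,g)=\lcm\bigl(c(\gamma\cap C,g),\ c(\gamma\setminus C,g)\bigr).
\end{equation}

We identify $H$ with $G$, and $\Lambda$ with the set of $k$-subsets of
$\Omega$. A subset $\gamma$ \emph{passes} for $g$ if $c(\gamma,g)$ is a
multiple of $m$ and a divisor of $rm$. Thus $\trace(g)$ is \true\ exactly
when all $M$ random subsets pass. For a uniformly distributed $g\in G$, put
\begin{align*}
p&=\Prob\bigl(\trace(g)=\true\bigr),\\
q&=\Prob\bigl(\trace(g)=\true\text{ and $g$ contains no $m$-cycle}\bigr).
\end{align*}
Note that $n/2<n-6\le m\le n$.
\end{notation}

\begin{remark}
For fixed $M$, the exponent in the error bound $n^{-1+o(1)}$ is best
possible. Consider Line~1 with $k=2$ and $6\mid n$. A proportion $6/n^2$ of
the elements of $S_n$ have both an $(n/2)$-cycle and an $(n/3)$-cycle. More
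than a third of all $2$-subsets meet both cycles, and these subsets have
orbit length $n$. Hence $q\ge6\cdot3^{-M}/n^2$. Since $p\le1/n+q$, the error
probability $q/p$ is at least $6\cdot3^{-M}/(n+2)$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Everything follows from the two inequalities
\begin{equation}\label{eq:pq}
p\ge\frac1{5n},\qquad q\le\frac{48\,r\tau^2}{n^2},
\end{equation}
which are proved in Propositions~\ref{prop:p} and~\ref{prop:q}.

\begin{proof}[Proof of Theorem~{\rm\ref{the:main}}]
The conditional probability in (a) equals $1-q/p$, and
$q/p\le240\,r\tau^2/n$ by \eqref{eq:pq}.

In (b), the trials made by \find\ are independent. So it returns \fail\ with
probability $(1-p)^N\le\exp(-N/(5n))\le\varepsilon/2$, and it returns an
element with no $m$-cycle with probability
\[
\sum_{i=0}^{N-1}(1-p)^iq\le\frac qp\le\frac{240\,r\tau^2}{n}
\le\frac\varepsilon2 .
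\]
This proves (iii) and (ii), and together they give (i).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{the:short}}]
By taking complements we may assume that $k\le n/2$. If $k=1$, the
conditional probability is $1$. Otherwise apply Theorem~\ref{the:main}(a) to
Line~1.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:LNP}}]
By \eqref{eq:divisor}, $\tau^2\le c_\delta^2(rn)^{2\delta}$ for every
$\delta>0$. Taking $\delta=1/3$ and using $r\le3$, we get
$240\,r\tau^2/n<1500\,c_{1/3}^2\,n^{-1/3}$. So (a) holds with $N_0=70$ and
$c=1500\,c_{1/3}^2$.

In (b), the condition on $M$ forces $n\ge70$. Since $\frac12<s<1$ and
$a_\delta\ge\frac54$, we have $0<\ell-1<1-2\delta$ and
$b_M\ge72a_\delta c_\delta^2r^{2s+2\delta}\ge90\,c_\delta^2r^{1+2\delta}$.
Therefore
\[
n\ \ge\ n^{2\delta}n^{\ell-1}\ \ge\ \frac{10b_Mn^{2\delta}}{\varepsilon}
\ \ge\ \frac{900\,r\,c_\delta^2(rn)^{2\delta}}{\varepsilon}
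\ \ge\ \frac{900\,r\tau^2}{\varepsilon},
\]
and Theorem~\ref{the:main}(b) applies.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

The first lemma concerns a fixed subset and a random permutation.

\begin{lemma}\label{lem:period}
Let $\gamma$ be a non-empty proper subset of a set $\Sigma$ of size $u$, and
let $g$ be uniformly distributed in $\Sym(\Sigma)$.
\begin{enumerate}
\item[\rm(a)] Suppose that $|\gamma|\le u/2$ and $\alpha\in\gamma$. For all
positive integers $e$ and $j$, the $g$-cycle through $\alpha$ has period $e$
and length $je$ with probability at most $2^{1-j}/u$.
\item[\rm(b)] For every positive integer $x$, the probability that
$c(\gamma,g)$ divides $x$ is at most $2d(x)/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $t=je$; we may assume that $t\le u$. There are $(u-1)!/(u-t)!$
cycles of length $t$ through $\alpha$, and each occurs in $(u-t)!$
permutations. So the cycle through $\alpha$ has length $t$ with probability
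$1/u$, and given this, $\alpha^g,\dots,\alpha^{g^{t-1}}$ is a uniformly
random sequence of distinct points of $\Sigma\setminus\{\alpha\}$. If the
period is $e$, then the $j-1$ points $\alpha^{g^{ie}}$ with $1\le i<j$ all
lie in $\gamma$. Given that the earlier ones do, the $i$th lies in $\gamma$
with probability $(|\gamma|-i)/(u-i)\le1/2$. This proves (a).

(b) Passing to the complement if necessary, assume that $|\gamma|\le u/2$,
and fix $\alpha\in\gamma$. If $c(\gamma,g)$ divides $x$ then, by
\eqref{eq:lcm}, so does the period $e$ of the cycle through $\alpha$. Now
sum the bound in (a) over all $e\mid x$ and all $j\ge1$.
\end{proof}

The second lemma concerns a fixed cycle and a random subset.

\begin{lemma}\label{lem:roots}
Let $C$ be a $g$-cycle of length $m$, and let $0<i<m$. The proportion of
$i$-subsets $S$ of $C$ with $c(S,g)<m$ is at most $1/(m-1)$.
\end{lemma}

\begin{proof}
Identify $C$ with the complex $m$th roots of unity, so that $g$ acts as
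multiplication by a primitive one. Call a subset \emph{balanced} if its
elements sum to $0$. If $c(S,g)<m$, then $S$ is invariant under
multiplication by a number other than $1$, and so is balanced. It therefore
suffices to bound the number $B$ of balanced $i$-subsets. If $i=1$ or
$i=m-1$ then $B=0$, so assume that $2\le i\le m-2$.

Consider the triples $(S,x,y)$ with $S$ a balanced $i$-subset, $x\in S$ and
$y\in C\setminus S$. There are $i(m-i)B\ge2(m-2)B$ of them. Each gives an
$i$-subset $T=(S\setminus\{x\})\cup\{y\}$ with sum $z=y-x\ne0$. Given $T$,
the point $x$ satisfies $|x|=|x+z|=1$. Two distinct circles meet at most
twice, so there are at most two choices for $x$, and each determines $y$ and
$S$. Hence $2(m-2)B\le2\bigl(\binom mi-B\bigr)$, that is,
$B\le\binom mi/(m-1)$.
\end{proof}

\section{Tracing $k$-subsets under a long cycle}\label{sec:tracing}

\begin{proposition}\label{prop:p}
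If \eqref{eq:range} holds, then $p\ge1/(5n)$.
\end{proposition}

\begin{proof}
Consider the permutations $g$ that consist of an $m$-cycle $C$ together with
a permutation $y$ of the other $n-m$ points satisfying $y^r=1$. They all lie
in $G$, because $m$ and $r$ are odd in Lines~4--9. With $w$ and $\rho$ as in
Table~\ref{tbl:cases}, there are $n!\,w/(m\,(n-m)!)$ of them. So their
proportion in $G$ is $\rho/m\ge9/(40n)$.

Fix such an element $g$, and let $\gamma$ be a random $k$-subset. Since
$g^{rm}=1$, the subset $\gamma$ passes whenever $C$ has period $m$. As
$k\ge2$ and $n-m\le6$, the probability that $\gamma$ misses $C$ is at most
$(6/n)^2$. Given that $|\gamma\cap C|=i>0$, the set $\gamma\cap C$ is a
uniformly random $i$-subset of $C$, and $i\le k<m$. By Lemma~\ref{lem:roots}
and $n\ge70$,
\begin{equation}\label{eq:miss}
\Prob(\gamma\text{ does not pass})\le\frac{36}{n^2}+\frac1{n-7}\le\frac2n .
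\end{equation}
Finally, \eqref{eq:range} gives
$(1-\frac2n)^{-M}=(1+\frac2{n-2})^M\le\exp(\frac{2M}{n-2})\le\frac98$. Hence
$p\ge\frac9{40n}\cdot\frac89=\frac1{5n}$.
\end{proof}

\section{Bounding $q$}\label{sec:q}

\begin{proposition}\label{prop:q}
Suppose that \eqref{eq:range} holds. Fix a $k$-subset $\gamma$ of $\Omega$,
and let $g$ be uniformly distributed in $S_n$. Then
\[
\Prob(\text{$\gamma$ passes and $g$ contains no $m$-cycle})
\le\frac{24\,r\tau^2}{n^2}.
\]
Consequently $q\le48\,r\tau^2/n^2$.
\end{proposition}

\begin{proof}
Call the displayed event $E$. Fix $\alpha\in\gamma$ and condition on the
$g$-cycle $C$ through $\alpha$, including its cyclic order. Let $C$ have
period $e$ and length $t=je$, and put $u=n-t$. The restriction of $g$ to
$\Omega\setminus C$ is then uniformly distributed in
$\Sym(\Omega\setminus C)$.

Suppose that $E$ can occur with this $C$. Then $t\ne m$, and $e\mid rm$ by
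\eqref{eq:lcm}. Since $t<2m$, the integer $m$ does not divide $t$, and so
does not divide $e$. Thus, by \eqref{eq:lcm}, the event $E$ requires
$c(\gamma\setminus C,g)$ to be a divisor of $rm$ other than $1$. In
particular $\gamma\setminus C$ is a non-empty proper subset of
$\Omega\setminus C$, and $u\ge2$. Lemma~\ref{lem:period}(b) now gives
\[
\Prob(E\mid C)\le\frac{2\tau}{u}.
\]

Next we bound $u$ from below. As $e$ divides both $rm$ and $t$, it divides
the non-zero integer $r(m-t)$. The number $m-t=u-(n-m)$ lies between $u-6$
and $u$, so $|m-t|\le2u$ because $u\ge2$. Hence $e\le2ru$ and
$n=je+u\le3rju$. It follows that
\[
\Prob(E\mid C)\le\frac{6rj\tau}{n}.
\]
By Lemma~\ref{lem:period}(a), each pair $(e,j)$ occurs with probability at
most $2^{1-j}/n$. Since $\sum_{j\ge1}j\,2^{1-j}=4$, we obtain
\[
\Prob(E)\le\sum_{e\mid rm}\ \sum_{j\ge1}\frac{2^{1-j}}{n}\cdot
\frac{6rj\tau}{n}=\frac{24\,r\tau^2}{n^2}.
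\]

As $|G|\ge n!/2$, choosing $g$ from $G$ instead of $S_n$ at most doubles
this probability. If $\trace(g)$ is \true, then the first subset traced
passes, and this subset is chosen independently of $g$. Averaging over it
gives $q\le48\,r\tau^2/n^2$.
\end{proof}

\end{document}
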